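\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Sph}{\mathbf S}
\newcommand{\B}{\mathbf B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{Shades and Flexibility of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{shade} of a closed oriented hypersurface
$f\colon M^n\to\R^{n+1}$ in a direction $u$ is the part $S_u$ of $M$ where
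the normal has positive $u$-component. We show that every immersion $f$,
$n\geq3$, admits an arbitrarily $C^0$-small regular homotopy, or isotopy if
$f$ is an embedding, after which the inclusion $S_u\to M$ is
$\lfloor(n-1)/2\rfloor$-connected for all $u$ at once. This is optimal for
every nonconvex hypersurface: one more degree of connectivity, even in
homology, implies convexity. It follows that, for $n\geq2k+3$, a closed
manifold immerses in $\R^{n+1}$ with $k$-connected shades if and only if it
is $k$-connected and stably parallelizable. In particular, above dimension
two, the hypothesis of Wente's shadow problem restricts neither the topology
nor the $C^0$ shape of a hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon M^n\to\R^{n+1}$, $n\geq2$, be a smooth immersion of a closed
connected oriented manifold, and $\nu$ be its Gauss map. Each direction
$u\in\Sph^n$ determines a \emph{shading function} and a \emph{shade}
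\[
\sigma_u\coloneqq\ip{\nu}{u},\qquad S_u\coloneqq\{\sigma_u>0\}\subset M.
\]
Wente's shadow problem, which arose in 1978 from the stability theory of
constant mean curvature surfaces, asks whether a hypersurface with connected
shades must be convex. For $n=2$, Ghomi showed that this is so if $M$ is a
sphere \cite{ghomi2002}, while every orientable surface of positive genus has
an embedding with connected shades \cite{ghomi2002,ghomi2007}. Recently he
proved \cite{ghomi2026} that $k$-connected shades imply convexity when
$n\leq2k+1$, or when $n=2k+2$ and $H_{k+1}(M;\Z)=0$. For $n\geq2k+3$ he found
nonconvex spheres with $k$-connected shades. Those spheres are highly
symmetric, and they leave open which other manifolds, and which other shapes,
can occur. Here we show that all of them do, subject only to the known
necessary conditions. Recall that a map is \emph{$r$-connected} if it is
bijective on $\pi_i$ for $i<r$ and surjective on $\pi_r$.

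\begin{theorem}\label{thm:main}
Let $n\geq3$ and $\varepsilon>0$. There is a regular homotopy $f_s$,
$0\leq s\leq1$, with $f_0=f$ and $|f_s-f|<\varepsilon$, such that for every
$u\in\Sph^n$ the inclusion in $M$ of the shade $S_u$ of $f_1$ is
$\lfloor(n-1)/2\rfloor$-connected. If $f$ is an embedding, then so is every
$f_s$.
\end{theorem}

So every shade of $f_1$ carries the topology of $M$ below the middle
dimension, in the manner of the Lefschetz hyperplane theorem. This yields a
classification throughout the range $n\geq 2k+3$.

\begin{corollary}\label{cor:classification}
Let $k\geq0$ and $n\geq2k+3$. Then $M$ has an immersion in $\R^{n+1}$ with
$k$-connected shades if and only if $M$ is $k$-connected and stably
parallelizable. In that case such immersions are $C^0$-dense in every regular
homotopy class, and such embeddings are $C^0$-dense in every isotopy class.
\end{corollary}

For $k=0$, which is the setting of Wente's question, every closed connected
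oriented hypersurface of dimension $n\geq3$ may thus be perturbed to have
connected shades. For instance, every closed orientable $3$-manifold immerses
in $\R^4$ with connected shades. Every exotic $n$-sphere, being stably
parallelizable \cite{kervaire-milnor}, immerses in $\R^{n+1}$ with
$\lfloor(n-3)/2\rfloor$-connected shades. Starting from any nonconvex embedded
sphere, we also recover \cite[Thm.~1.2]{ghomi2026}. The degree in
Theorem~\ref{thm:main} cannot be raised for any nonconvex hypersurface,
whatever its topology:

\begin{theorem}\label{thm:rigid}
Let $n\geq2$ and $\F$ be a field. If $H_i(M,S_u;\F)=0$ for all
$u\in\Sph^n$ and all $i\leq\lfloor(n-1)/2\rfloor+1$, then $f$ is a convex
embedding.
\end{theorem}

The proof of Theorem~\ref{thm:rigid} follows the outline of
\cite[Thm.~1.1]{ghomi2026}, whose convexity criteria it contains. To prove
Theorem~\ref{thm:main} we approximate $f$ by a polyhedral hypersurface, and
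raise on it a thin curtain along a dense complex of dimension
$\lfloor(n-1)/2\rfloor$. As with Ghomi's tubes around skew loops
\cite{ghomi2002}, the shade of the curtain reproduces its core, away from the
points where $u$ is tangent to the core. The difficulty is that the core has
to be singular, and that one smooth hypersurface has to serve for all
directions, including the most degenerate ones. We build the core as an
intersection of complexes of codimension one, so that its singularities are
products. Then we bend the walls of the curtain along generic hyperplanes.
For each $u$, this confines the exceptional points to finitely many convex
blocks, whose effect can be computed exactly.

The range $n\geq2k+3$ is also familiar from the theory of $UV^k$ maps
\cite{bestvina,ferry}, although we make no use of that theory.

\section{Connectivity Lemmas}\label{sec:lemmas}

The first lemma is \cite[Lem.~2.2]{ghomi2026}, where it is derived from
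results of Weiss \cite{weiss} and Raptis \cite{raptis} on microfibrations.

\begin{lemma}\label{lem:micro}
Let $E$ be an open subset of a product $X\times B$ of manifolds, whose
projection $\pi$ to $B$ is onto. If all fibers of $\pi$ are $k$-connected,
then $\pi$ is bijective on $\pi_i$ for $i\leq k$. If they are all
contractible, then $\pi$ is a homotopy equivalence.
\end{lemma}

The next one is a version of theorems of Smale \cite{smale} and McCord
\cite{mccord}. An open cover $\cU$ is \emph{basis-like} if the intersection of
any two members is a union of members.

\begin{lemma}\label{lem:mccord}
Let $g\colon Y'\to Y$ be continuous, $\cU$ be a basis-like open cover of $Y$
by contractible sets, and $1\leq r\leq\infty$. If $g^{-1}(U)$ is
$(r-1)$-connected for every $U\in\cU$, then $g$ is $r$-connected.
\end{lemma}

\begin{proof}
Let $m\leq r$ be finite, $\alpha\colon\B^m\to Y$ be a map of the closed unit
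ball, and $\tilde\alpha$ be a lift of its restriction to $\partial\B^m$. We
have to extend $\tilde\alpha$ so that $g\circ\tilde\alpha$ is homotopic to
$\alpha$ relative to $\partial\B^m$. Triangulate $\B^m$ so that $\alpha$ maps
each $m$-simplex into a member of $\cU$. Leaving these cells intact, subdivide
the $(m-1)$-skeleton so that each new $(m-1)$-simplex is mapped into a member
contained in those chosen for the adjacent $m$-cells. Continuing downward, we
obtain a cell decomposition and members $U_e\supset\alpha(\bar e)$ such that
$U_{e'}\subset U_e$ whenever $e'\subset\bar e$. Now extend $\tilde\alpha$ cell
by cell, mapping $e$ into $g^{-1}(U_e)$, and construct the homotopy in the same
way, mapping $e\times[0,1]$ into $U_e$.
\end{proof}

We write $\dep(A,A')\geq m$ if the inclusion $A'\to A$ is $(m-1)$-connected.
Up to weak equivalence, this means that $A$ is obtained from $A'$ by attaching
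cells of dimension at least $m$. So the following rules hold, for compact
polyhedra as well as for open subsets of a space \cite{hatcher}:
\begin{gather*}
\dep(A,A'')\geq\min\{\dep(A,A'),\dep(A',A'')\},\\
\dep(A\cup B,B)\geq\dep(A,A\cap B),\\
\dep\big((A,A')\times(B,B')\big)\geq\dep(A,A')+\dep(B,B').
\end{gather*}
Here $(A,A')\times(B,B')\coloneqq(A\times B,\,A'\times B\cup A\times B')$.

\section{Rounded Corners}\label{sec:corners}

Our hypersurfaces will be obtained by rounding polyhedral ones. In this
section we show that rounding does not alter the topology of the shades, and
then study the local models which we need.

\subsection{Formulas}
A \emph{formula} is an expression $\Phi$ built from finitely many variables
$z$, called \emph{walls}, by the binary operations $\max$ and $\min$, with each
wall occurring once. If we substitute $+\infty$ or $-\infty$ for some walls and
simplify, we obtain a \emph{reduction} of $\Phi$, which is a formula or is
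$\pm\infty$.

Let $\rho$ be a smooth even convex function with $\rho(s)=|s|$ for
$|s|\geq\eta$. The \emph{rounding} $\tilde\Phi$ is obtained by replacing
$\max(s,t)$ and $\min(s,t)$ with the usual regularizations
$\frac12(s+t\pm\rho(s-t))$. Its partial derivatives
$\omega_z\coloneqq\partial\tilde\Phi/\partial z$, or \emph{weights}, are
nonnegative and have sum $1$. Put $\lambda\coloneqq1/50$.

\begin{lemma}\label{lem:locality}
Let $\eta$ be sufficiently small, in terms of the number of walls. Then
replacing any walls with $|z|\geq\lambda$ by $\pm\infty$, according to their
signs, changes neither the sign of $\tilde\Phi$ nor, where $\tilde\Phi=0$, the
weights. In particular such walls have weight zero where $\tilde\Phi=0$.
\end{lemma}

\begin{proof}
The rounded maximum lies between $\max(s,t)$ and $\max(s,t)+\eta/2$, and equals
$\max(s,t)$ when $|s-t|\geq\eta$. So its truncation to
$[-\mu+2\eta,\mu-2\eta]$ depends only on the truncations of $s$ and $t$ to
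$[-\mu,\mu]$. The same holds for the rounded minimum. By induction, the
truncation of $\tilde\Phi$ to $[-\lambda/4,\lambda/4]$ depends only on the
truncations of the walls to $[-\lambda/2,\lambda/2]$.
\end{proof}

From now on we assume that $\eta$ is this small. Let $Z$ be a finite set. A
\emph{local model} is a formula $\Phi$ whose walls are functions on $\R^Z$, where
each coordinate $x_a$ occurs in no wall, or in just one wall $\pm x_a$, or in
just the two walls $\pm x_a-\frac1{10}$. The model is \emph{conical} if the last
case does not occur. If $\Phi(x)=0$, let $\Phi_x$ be the reduction in which the
walls that do not vanish at $x$ are replaced by $\pm\infty$, according to their
signs. The walls of $\Phi_x$ are called \emph{active} at $x$. They involve
distinct coordinates, and $\Phi=\Phi_x$ near $x$.

Given a real number $V_z$ for each wall, define the \emph{rounded shade} and the
\emph{polyhedral shade} of the model by
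\begin{align*}
S&\coloneqq\Big\{x:\tilde\Phi(x)=0,\ \textstyle\sum_z\omega_z(x)V_z>0\Big\},\\
\Sigma&\coloneqq\big\{x:\Phi(x)=0,\ V_z>0\text{ for some wall $z$ active at }x\big\}.
\end{align*}
Let $Q\coloneqq[-\frac15,\frac15]^Z$. By Lemma~\ref{lem:locality}, both sets are
\emph{cylindrical}: membership does not depend on the value of a coordinate
$x_a$ in the range $x_a\geq\frac17$, or in the range $x_a\leq-\frac17$. So
nothing changes if we replace $Q$ by a larger product of compact intervals, and
$\R^Z$ by a product of open intervals containing it.

\begin{lemma}\label{lem:rounding}
The pair $(S,S\setminus Q)$ is weakly homotopy equivalent to
$(\Sigma\cap Q,\Sigma\cap\partial Q)$.
\end{lemma}

\begin{proof}
First let $\Phi$ be conical. We claim that $S$ is contractible if some $V_z>0$.
Clearly it is empty otherwise. There is a vector $e$ on which every wall equals
$1$. Translation by $te$ adds $t$ to $\tilde\Phi$ and preserves the weights. So
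$\{\tilde\Phi=0\}$ is a graph over $\R^Z/\R e$, and the claim holds for a single
wall. Suppose $\Phi$ is the maximum or minimum of two formulas $\Phi'$, $\Phi''$,
which we regard as models on complementary sets of coordinates. Let $N'$, $N''$
be the zero sets of their roundings. Translating in each factor, we identify
$\{\tilde\Phi=0\}$ with $N'\times N''\times\R$, where the last coordinate is
$s=\tilde\Phi'-\tilde\Phi''$. The function $\sigma\coloneqq\sum\omega_zV_z$ then
becomes
\[
\kappa(s)\,\sigma'+(1-\kappa(s))\,\sigma'',
\]
where $\kappa$ is monotone and has range $[0,1]$. So $S$ projects onto
$S'\times N''\cup N'\times S''$, and the fibers are intervals. By induction this
union is contractible, unless $S'$ and $S''$ are both empty. Thus
Lemma~\ref{lem:micro} proves the claim.

In the general case, let $h\colon\R^Z\to\R^Z$ act on each coordinate by a
continuous nondecreasing function which collapses the closed
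$\lambda$-neighborhood of each zero of a wall to that zero, is injective
elsewhere, and is the identity outside the $2\lambda$-neighborhoods. Let $U$ be a
small open cube centered at a point $x$. On $h^{-1}(U)$, the walls which do not
vanish at $x$ keep their signs and satisfy $|z|>\lambda$. So by
Lemma~\ref{lem:locality}, $S\cap h^{-1}(U)$ is empty if $\Phi(x)\neq0$, and is
otherwise homeomorphic to the rounded shade of the conical model $\Phi_x$. Hence
$h(S)\subset\Sigma$. If $x\in\Sigma$, then $S\cap h^{-1}(U)$ is contractible by
the claim, while $\Sigma\cap U$ is a cone. By Lemma~\ref{lem:mccord}, $h$ is a
weak equivalence from $(S,S\setminus Q)$ to $(\Sigma,\Sigma\setminus Q)$. The
latter pair is equivalent to $(\Sigma\cap Q,\Sigma\cap\partial Q)$ because
$\Sigma$ is cylindrical.
\end{proof}

\subsection{Local models}
In the rest of this section all sets are intersected with $Q$, and we write
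$\partial A\coloneqq A\cap\partial Q$. For a local model $\Phi$ put
$\Gamma\coloneqq\{\Phi=0\}$ and $Q^\pm\coloneqq\{\pm\Phi\geq0\}$. We call
\begin{equation}\label{eq:layers}
(\Sigma,\partial\Sigma),\qquad
(\Gamma,\Sigma\cup\partial\Gamma),\qquad
(Q^+,\Gamma\cup\partial Q^+),\qquad
(Q^-,\Gamma\cup\partial Q^-)
\end{equation}
the \emph{layers} of the model.

\begin{lemma}\label{lem:layers}
Suppose that $\Phi$ is conical, or that
$\Phi=\min_{a\in Z}(|x_a|-\frac1{10})$. Then each layer has depth at least
$|Z|-1$. In the conical case $Q^\pm$ deformation retracts to $\partial Q^\pm$.
\end{lemma}

\begin{proof}
Let $\Phi$ be conical. Since $\Gamma$ is the graph of a homogeneous piecewise
linear function, $\Gamma$ is a ball of dimension $|Z|-1$, and $Q^\pm$ are
half-balls. This settles the last two layers and the last assertion. For the
first two layers, it is enough to show that the cone $\Sigma$ is empty, or is
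all of $\Gamma$, or has contractible link $\partial\Sigma$. This is clear for a
single wall. Otherwise, as in the last proof, there is a homeomorphism of
untruncated cones $\Gamma\cong\Gamma'\times\Gamma''\times\R$ under which
\[
\Sigma=\big(\Sigma'\times\Gamma''\times[0,\infty)\big)\cup
\big(\Gamma'\times\Sigma''\times(-\infty,0]\big).
\]
Each of the two parts is empty or has contractible link. If both are nonempty,
their links meet in the join of the links of $\Sigma'$ and $\Sigma''$. By
induction this join is contractible, unless $\Sigma'=\Gamma'$ and
$\Sigma''=\Gamma''$, in which case $\Sigma=\Gamma$.

For the second formula, $Q^+$ consists of $2^{|Z|}$ disjoint cubes, and
$Q^-$ is a star-shaped ball. Each component of $\Gamma$ is a translate of the
zero set of a conical model, so the previous case applies to it.
\end{proof}

Now let $Z=Z_0\sqcup Z_1\sqcup\dots\sqcup Z_c$, with $Z_i\neq\varnothing$ for
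$i\geq1$, and write $Q=Q_0\times\dots\times Q_c$ accordingly. Put
\[
\Phi_i\coloneqq\min_{a\in Z_i}\big(|x_a|-\tfrac1{10}\big)\quad(1\leq i\leq c),
\qquad \Psi\coloneqq\max_{1\leq i\leq c}\Phi_i .
\]
A \emph{curtain model} is one of the formulas
\[
\Psi,\qquad\max(\Phi_0,\Psi),\qquad\min(\Phi_0,\Psi),
\]
where $\Phi_0$ is a conical model on $\R^{Z_0}$. We denote by $\Sigma_i$,
$\Gamma_i$, $Q_i^\pm\subset Q_i$ the sets associated with $\Phi_i$.

\begin{proposition}\label{prop:curtain}
Let $\Sigma$ be the polyhedral shade of a curtain model.
\begin{enumerate}
\item[(i)] $\dep(\Sigma,\partial\Sigma)\geq|Z|-c-1$.
\item[(ii)] Suppose that for some $i\geq1$ the set $Z_i$ has only one element,
and exactly one of the two walls of $\Phi_i$ has $V_z>0$. Then $\Sigma$ is
$(c-2)$-connected.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) View the model as a formula in the variables $\Phi_i$. A point
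$x=(x^0,\dots,x^c)$ lies in $\Sigma$ if and only if this formula vanishes and
$x^i\in\Sigma_i$ for some $i$ such that $\Phi_i$ is active. This depends only on
which of the four sets
\[
\Sigma_i,\qquad\Gamma_i\setminus\Sigma_i,\qquad\{\Phi_i>0\},\qquad\{\Phi_i<0\}
\]
contains each $x^i$. It remains true if some $x^i$ is moved from one of the last
two sets to $\Gamma_i$, or from $\Gamma_i$ to $\Sigma_i$. Thus $\Sigma$ is built
from $\partial\Sigma$ by attaching products of layers, one layer from each
factor. (If $\Phi_0$ is absent, use $(Q_0,\partial Q_0)$ as the only layer of
$Q_0$.) By Lemma~\ref{lem:layers}, each product has depth at least
$\sum_{i=0}^c(|Z_i|-1)$.

(ii) We may assume that $i=1$, so that $Q_1^-$ is an interval and $\Sigma_1$ is
one of its endpoints. Let
\[
E\coloneqq\big\{x\in Q_1^-\times\dots\times Q_c^-:x^i\in\Sigma_i\text{ for some }i\big\}.
\]
Sliding $x^1$ to $\Sigma_1$ retracts $E$ onto
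$\Sigma_1\times Q_2^-\times\dots\times Q_c^-$, so $E$ is contractible. For the
model $\Psi$ we have $\Sigma=Q_0\times E$. For $\max(\Phi_0,\Psi)$ the same
sliding applies, with the additional contractible factor $Q_0^-$. For
$\min(\Phi_0,\Psi)$ we have
\[
\Sigma=\big(\Sigma_0\times\{\Psi\geq0\}\big)\cup\big(Q_0^+\times E\big).
\]
This is contractible if $\Sigma_0=\varnothing$. Otherwise, shrinking $x^0$ to the
origin retracts $\Sigma$ onto $\{\Psi\geq0\}$. Finally,
$(Q_1\times\dots\times Q_c,\{\Psi\geq0\})$ is the product of the $c$ pairs
$(Q_i,Q_i^+)$, each of which has depth at least $1$. So $\{\Psi\geq0\}$ is
$(c-2)$-connected.
\end{proof}

\section{The Construction}\label{sec:construction}

In this section we construct the immersion $f_1$ of Theorem~\ref{thm:main}. None
of the choices depends on $u$. Put
\[
d\coloneqq n+1,\qquad c\coloneqq\lceil d/2\rceil,\qquad
r\coloneqq d-c-1,\qquad L\coloneqq c+3.
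\]
Then $r=\lfloor(n-1)/2\rfloor$, $d\leq2c$, and $r\leq c-1$.

\subsection{The floor}
Choose $\varepsilon_0\ll\varepsilon$ so that
$\iota(p,t)\coloneqq f(p)+t\nu(p)$ is a local diffeomorphism on
$W\coloneqq M\times(-2\varepsilon_0,2\varepsilon_0)$, and is an embedding if $f$
is. We use $\iota$ to pull back to $W$ the Euclidean metric, the constant vector
fields, and the affine functions of $\R^d$. Then $\nabla t=\partial_t$ is a unit
vector field. Let $W_0\coloneqq M\times[-\varepsilon_0,\varepsilon_0]$.

Choose $R<\varepsilon_0$ so that the ball of radius $R$ about any $p\in W_0$ is
Euclidean, and $|\nabla t-\nabla t(p)|\leq1/(4\sqrt d)$ on it. On this ball put
\[
g_p(x)\coloneqq t(p)+\ip{\nabla t(p)}{x-p}+\tfrac12\|x-p\|_\infty,
\]
and set $g_p\coloneqq+\infty$ elsewhere. On the ball, $g_p$ is the maximum of
$2d$ affine functions whose $t$-derivatives are at least $1/4$, and
\[
t(x)+\frac{|x-p|}{4\sqrt d}\leq g_p(x)\leq t(x)+|x-p|.
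\]
Let $F\coloneqq\min_pg_p$, where $p$ ranges over a finite $\delta$-dense subset
of $W_0$, with $\delta\ll R$. Then $|F-t|\leq\delta$ on $W_0$, and the terms with
$|x-p|>R/2$ exceed $F(x)$ by a definite amount.

Let $\ell_1,\dots,\ell_m$ be the affine functions which occur in $F$, together
with extra ones whose zero sets form a cubical grid of mesh $\delta$ on a large
cube containing $\iota(W)$. Perturb these functions slightly, so that any $d$ of
them have independent differentials and no $d+1$ have a common zero. Then
multiply all of them by a large constant $\Lambda$, and redefine $F$ accordingly.
We fix a bracketing of all maxima and minima. If $\Lambda$ is large enough, the
following hold.

\begin{enumerate}
\item[(a)] The \emph{floor} $\Gamma\coloneqq\{F=0\}$ is the graph of a small
function on $M$, and so is $\{\tilde F=0\}$. On any set of diameter less than
$R/4$ which meets $\{-1\leq F\leq2\}$, $F$ is given by a single formula in the
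$\ell_a$. The terms $g_p$ which are cut off on such a set are too large to affect
$F$ or its rounding.
\item[(b)] At every point, the functions with $|\ell_a|\leq L+1$ have independent
differentials.
\item[(c)] Let each $J_a$ be an interval which either lies in $[-L,L]$, or is a
half-line with endpoint in $[-L,L]$. A \emph{box} is a component of
$\{\ell_a\in J_a\text{ for all }a\}$ which meets $\{-1\leq F\leq2\}$. Because of
the grid, every box has diameter $O(\delta)$. So it lies in $W_0$, and $\iota$
identifies it with a convex subset of $\R^d$.
\end{enumerate}

Let $\bar\ell_a$ be the truncation of $\ell_a$ to $[-L,L]$. By (b) and a
partition of unity, there are smooth vector fields $\xi_a$ with
$d\ell_a(\xi_a)=1$ where $|\ell_a|\leq L$, and $d\ell_b(\xi_a)=0$ where
$|\ell_b|\leq L+\frac12$, for $b\neq a$. The flow of $\xi_a$ preserves
$\bar\ell_b$ for $b\neq a$. Let $U$ be a box, $y\in U$, and $Z$ be a set of
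indices with $J_a\subset[-L,L]$. Applying the flows in a fixed order, we obtain a
product decomposition
\begin{equation}\label{eq:product}
U\cong\Big(\prod_{a\in Z}J_a\Big)\times U^0,\qquad
U^0\coloneqq U\cap\{\ell_a=\ell_a(y)\text{ for }a\in Z\}.
\end{equation}
Here $U^0$ is convex, the first coordinates are the $\ell_a$ for $a\in Z$, and
the remaining $\bar\ell_b$ depend only on the factor $U^0$. For fixed $y$ and
$Z$, these decompositions are compatible with inclusions of boxes.

\subsection{The curtain}
We call the integers $-c,\dots,c+1$ \emph{special}. We give $0$ and $1$ the
\emph{color} $0$, and give $-i$ and $i+1$ the color $i$, for $1\leq i\leq c$. The
\emph{core} of the curtain is the set $K$ of points with $0\leq F\leq1$ at which,
for each $i\in\{1,\dots,c\}$, some $\ell_a$ is an integer of color $i$. Put
\[
H\coloneqq\max_{1\leq i\leq c}\ \min_{1\leq a\leq m}\ \min_{j\in\{-i,\,i+1\}}
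\big(|\ell_a-j|-\tfrac1{10}\big),\qquad
G\coloneqq\min\big(F,\max(F-1,H)\big).
\]
So $\{G\leq0\}$ consists of the region below the floor together with a thickening
of $K$. We regard $G$ as a formula. Each of its walls \emph{belongs} to a pair
$w=(a,j)$, with $j$ special. It is $\ell_a-j$ if $j$ has color $0$, and is one of
$\pm(\ell_a-j)-\frac1{10}$ otherwise. Let
\[
M'\coloneqq\{\tilde G=0\}.
\]

\begin{lemma}\label{lem:isotopy}
$M'$ is a smooth hypersurface. It is the image of $M\times\{0\}$ under an isotopy
in $W$, which is as $C^0$-small as we wish if $\delta$ is small and $\Lambda$ is
large.
\end{lemma}

\begin{proof}
Let $G_s\coloneqq\min(F,\max(F-s,H))$ for $-\frac12\leq s\leq1$. Then $G_1=G$ and
$\tilde G_{-1/2}=\tilde F$. Where $\tilde G_s=0$, only walls with $|z|<\lambda$
have nonzero weight, and those which involve the same $\ell_a$ have the same
differential. So $d\tilde G_s$ is a convex combination of covectors
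$\pm d\ell_a$, which are independent by (b). Hence $|d\tilde G_s|\geq C\Lambda$,
where $C>0$ does not depend on $\Lambda$. Since $|\partial_s\tilde G_s|\leq1$, the
zero sets of $\tilde G_s$ form an isotopy with normal speed at most
$1/(C\Lambda)$. Now use (a).
\end{proof}

Next we describe $M'$ locally. For a point $y$, let $Z=Z(y)$ be the set of
indices $a$ such that $\ell_a(y)$ is special, and write
$Z=Z_0\sqcup\dots\sqcup Z_c$ according to color. For $a\in Z$ put
$x_a\coloneqq\ell_a-\ell_a(y)$. We say that a box containing $y$ is
\emph{centered} at $y$ if each $J_a$ is disjoint from $[j-\frac15,j+\frac15]$ for
all special $j\neq\ell_a(y)$. On such a box, the walls belonging to these pairs
$(a,j)$ keep their signs and satisfy $|z|>\frac1{10}$. By
Lemma~\ref{lem:locality}, we may replace them with $\pm\infty$ without changing
$M'$ or the weights. The resulting reduction $G^y$ is $\pm\infty$ if
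$y\notin\Gamma\cup K$. Otherwise it is the following local model on $\R^Z$:
\begin{equation}\label{eq:models}
G^y=\begin{cases}
\Phi_0&\text{if }y\in\Gamma\setminus K,\\
\min(\Phi_0,\Psi)&\text{if }y\in K,\ F(y)=0,\\
\Psi&\text{if }y\in K,\ 0<F(y)<1,\\
\max(\Phi_0,\Psi)&\text{if }y\in K,\ F(y)=1.
\end{cases}
\end{equation}
Here $\Phi_0$ is the conical model which agrees with $F-F(y)$ near $y$. In
particular, $G^y$ is a curtain model whenever $y\in K$.

\subsection{The bends}
By a \emph{gap} we mean an interval $(j,j+1)$, where $j$ is an integer with
$|j|\leq c+1$. So there is a gap on both sides of each special integer. In each
gap choose $d$ disjoint closed intervals, of length $2\theta$, inside
$(j+\frac13,j+\frac23)$. A \emph{bend} $\beta$ consists of an index $a(\beta)$ and
the center $t_\beta$ of one of these intervals. Choose affine functions
$\mu_\beta$ close to $\ell_{a(\beta)}-t_\beta$, so that the $d$ bends with a given
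index and a given gap have independent differentials $d\mu_\beta$.

Let $\varphi\colon\R\to\R$ be smooth, with $\varphi=0$ on $(-\infty,-\theta]$,
$\varphi'=1$ on $[\theta,\infty)$, and $\varphi''>0$ in between. For each pair
$w=(a,j)$ put
\[
\psi_w\coloneqq\ell_a+\sum_\beta v_{w\beta}\,\varphi(\mu_\beta).
\]
If $j$ has color $0$ we set $v_{w\beta}\coloneqq0$. The remaining $v_{w\beta}$ are
small numbers, which form a matrix all of whose minors are nonzero.

\begin{lemma}\label{lem:bending}
If these perturbations are small enough, there is a diffeomorphism $\Theta$ of
$W$, joined to the identity by an arbitrarily small isotopy, such that near $M'$
\[
\psi_{(a,j)}\circ\Theta=\ell_a\ \text{ where }|\ell_a-j|\leq\tfrac15,
\qquad
\varphi'(\mu_\beta\circ\Theta)=\varphi'(\ell_{a(\beta)}-t_\beta).
\]
\end{lemma}

\begin{proof}
Using cutoff functions of $\ell_a$, construct $y_a$, $C^1$-close to $\ell_a$,
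which equals $\psi_{(a,j)}$ where $|\ell_a-j|\leq\frac14$, and equals
$\mu_\beta+t_\beta$ where $\ell_a$ lies in a fixed neighborhood of
$[t_\beta-\theta,t_\beta+\theta]$, for $a(\beta)=a$. We follow Moser's method
\cite{moser}. Let $y_a^s\coloneqq(1-s)\ell_a+sy_a$. At each point of $W_0$,
consider the equations $dy_a^s(\zeta_s)=\ell_a-y_a$ for those $a$ with
$|\ell_a|\leq L+\frac12$. They are independent by (b). So a partition of unity
yields a small compactly supported vector field $\zeta_s$ which solves them on
$W_0$. Its time one map $\Theta$ satisfies $y_a\circ\Theta=\ell_a$ near $M'$,
where $|\ell_a|\leq L$. Since $\Theta$ is close to the identity, the assertions
follow.
\end{proof}

We identify $M$ with $M'$ by Lemma~\ref{lem:isotopy}, and define
\[
f_1\coloneqq\iota\circ\Theta|_{M'}.
\]
The last two lemmas provide the regular homotopy, or the isotopy, required in
Theorem~\ref{thm:main}. The normal of $f_1$ is the direction of the gradient of
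$\tilde G\circ\Theta^{-1}$. So Lemmas~\ref{lem:locality} and~\ref{lem:bending}
show that the shade of $f_1$ in the direction $u$ is
\begin{equation}\label{eq:shade}
S=\Big\{x\in M':\sum_z\omega_z(x)V_z(x)>0\Big\}.
\end{equation}
Here $V_z\coloneqq\pm V_w$ for a wall $z=\pm\ell_a+\text{const}$ belonging to
$w=(a,j)$, and
\begin{equation}\label{eq:V}
V_w\coloneqq d\ell_a(u)+\sum_\beta
v_{w\beta}\,d\mu_\beta(u)\,\varphi'(\ell_{a(\beta)}-t_\beta).
\end{equation}
Note that $V_w$ is the constant $d\ell_a(u)$ if $j$ has color $0$. Moreover, no
$V_w$ changes when a coordinate $\ell_b$ varies within distance $\frac13$ of a
special integer.

\section{Topology of the Shades}\label{sec:shades}

Fix $u\in\Sph^n$, and let $S$ be the shade \eqref{eq:shade}. Let $X\subset\Gamma$
be the set of points at which some active wall $\ell_a$ of $F$ has
$d\ell_a(u)>0$. We will compare $S$ with the compact polyhedron
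\[
P\coloneqq X\cup K.
\]

\subsection{The core}
First we show that $P$ has the desired connectivity.

\begin{proposition}\label{prop:core}
The inclusion $P\to W$ is $r$-connected.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:core}
\dep(X\cup K,K)\geq d-c,\qquad\dep(\Gamma\cup K,K)\geq d-c.
\end{equation}
Let $x\in\Gamma\setminus K$. For $1\leq i\leq c$, let $a_i(x)$ be the first index
$a$ such that $\ell_a(x)$ is an integer of color $i$, or $m+1$ if there is none.
If $a=a_i(x)$ for some $i$, put $J_a\coloneqq\{\ell_a(x)\}$. Otherwise remove from
$\R$ the integers of those colors $i\geq1$ for which $a_i(x)>a$, and let $J_a$ be
the component which contains $\ell_a(x)$. At least one color is absent at $x$, so
no $J_a$ is all of $\R$. Thus these intervals define a box $D\ni x$, which is a
relatively open convex polytope with $\dim D\geq d-c+1$.

The functions $a_i$ are constant on $D$, so these boxes partition
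$\Gamma\setminus K$. On $\bar D\setminus D$ no $a_i$ is larger than on $D$, and at
least one is smaller. So $X\cup K$ is built from $K$ by attaching the pairs
$(X\cap\bar D,X\cap(\bar D\setminus D))$, in order of increasing $\sum a_i$.

Let $Z$ be the set of indices with $0\in J_a$. For $a\in Z$, the interval $J_a$ is
bounded and open, while the other $\ell_a$ do not vanish on $\bar D$. Choose
$y\in D$ with $\ell_a(y)=0$ for $a\in Z$, and apply \eqref{eq:product} to
$\bar D$. Then $X\cap\bar D$ is empty, or is the product of $\bar D^0$ with the
polyhedral shade of a conical model on $\R^Z$. By Lemma~\ref{lem:layers}, the
attached pair has depth at least
\[
(|Z|-1)+(\dim D-|Z|)\geq d-c.
\]
The same argument applies to $\Gamma$, which is the polyhedral shade obtained when
all $V_z$ are positive. This proves \eqref{eq:core}.

Next let $\xi\coloneqq\sum_a\kappa(\ell_a)\xi_a$, where $\kappa$ is a smooth
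function which equals $1$ on $[-\frac14,\frac54]$ and is supported in
$(-\frac12,\frac32)$. Where $0\leq F\leq1$, the flow of $-\xi$ decreases $F$ at
unit speed, and it preserves the sets $\{\ell_a=j\}$ for $j$ of positive color. So
$\Gamma\cup K$ deformation retracts to $\Gamma$, and $\Gamma\to W$ is a homotopy
equivalence by (a). Since $d-c=r+1$, it follows from \eqref{eq:core} that both
$K\to W$ and $K\to P$ are $r$-connected. Hence so is $P\to W$.
\end{proof}

\subsection{Exceptional blocks}
A point $y\in K$ is \emph{regular} if, for some color $i\geq1$, the set $Z_i(y)$
consists of a single index $a$, and $V_{(a,\ell_a(y))}(y)\neq0$. The other points
of $K$ are \emph{exceptional}.

A bend $\beta$ is \emph{effective} if $d\mu_\beta(u)\neq0$. By the choice of the
$\mu_\beta$, every index has an effective bend in every gap. For each index $a$,
consider the open intervals $(t_\beta-\theta,t_\beta+\theta)$ of its effective
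bends. We partition $\R$ into \emph{plateaus}: the single points of these
intervals, and the components of the complement of their union. A plateau contains
at most one special integer $j$. If it contains $j$, then it is bounded and
contains $[j-\frac13,j+\frac13]$. A \emph{block} is a box in which every $J_a$ is a
plateau. Blocks are compact and pairwise disjoint, and by \eqref{eq:V} every $V_w$
is constant on each of them.

\begin{lemma}\label{lem:finite}
Only finitely many blocks contain exceptional points.
\end{lemma}

\begin{proof}
Let $y$ be exceptional, and $e$ be the number of colors $i\geq1$ with
$|Z_i(y)|=1$. Then $e$ of the functions $V_w$ of positive color vanish at $y$, and
\[
|Z(y)|\geq e+2(c-e)\geq d-e.
\]
Let $b$ be the number of effective bends with
$|\ell_{a(\beta)}(y)-t_\beta|<\theta$. Their indices are distinct and do not belong
to $Z(y)$. So $b\leq e$ by (b).

There are finitely many possibilities for the $e$ pairs $w$, for the $b$ bends, and
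for the plateaus containing the remaining $\ell_a(y)$. Once these are fixed, the
equations $V_w(y)=0$ form a linear system for the $b$ numbers
$\varphi'(\ell_{a(\beta)}(y)-t_\beta)$. Its matrix $(v_{w\beta}\,d\mu_\beta(u))$
has rank $b$. Since $\varphi'$ is injective on $(-\theta,\theta)$, the system
determines each $\ell_{a(\beta)}(y)$. Thus it determines the block of $y$, up to
the finitely many sheets of $\iota$.
\end{proof}

Let $\cB$ be the union of the blocks which contain exceptional points. Removing
them has little effect on $P$ or $S$:

\begin{proposition}\label{prop:blocks}
$\dep(P,P\setminus\cB)\geq r+1$ and $\dep(S,S\setminus\cB)\geq r$.
\end{proposition}

\begin{proof}
Let $B$ be one of these blocks, and $Z$ be the set of indices whose plateaus $J_a$
contain a special integer. Take a point of $K\cap B$, and move each $\ell_a$,
$a\in Z$, to that integer. Membership in the closed set $K$ depends only on the
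signs of the $\ell_a-j$. So we arrive at a point $y\in K\cap B$ with $Z(y)=Z$.

Enlarge the $J_a$ slightly to obtain an open box $B'\supset B$ centered at $y$. We
may assume that the boxes $B'$ of different blocks of $\cB$ are disjoint, so that
we can treat one block at a time. By \eqref{eq:product},
\[
B\cong I\times B^0,\qquad B'\cong I'\times B'^0,
\]
where $Q\subset I\subset I'\subset\R^Z$ are products of intervals, in the
coordinates $x_a$. Here $B^0$ is a nonempty compact convex subset of the open convex
set $B'^0$, which has dimension $d-|Z|$. Hence
\begin{equation}\label{eq:slice}
\dep(B'^0,B'^0\setminus B^0)\geq d-|Z|.
\end{equation}

We first consider $P$. Its intersection with $B'$ is the product of $B'^0$ with a
cone in $\R^Z$. Let $P_y$ be the part of this cone in $Q$. By \eqref{eq:slice}, it
suffices to show that $\dep(P_y,\partial P_y)\geq|Z|-c$. The part of $P_y$ which
comes from $K$ is
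\[
K_y=C_0\times K_1\times\dots\times K_c,
\]
where $C_0$ is $Q_0$ or $Q_0^\pm$, and $K_i\subset Q_i$ is the union of the
coordinate hyperplanes. We have $\dep(C_0,\partial C_0)\geq|Z_0|$ by
Lemma~\ref{lem:layers}. Also $\dep(K_i,\partial K_i)\geq|Z_i|-1$, since $K_i$ is the
cone over the codimension one skeleton of a triangulated $(|Z_i|-1)$-sphere. So
$\dep(K_y,\partial K_y)\geq|Z|-c$.

The part of $P_y$ which comes from $X$ is empty, or is
$\Sigma_0\times Q_1\times\dots\times Q_c$. We add it by attaching products of
$(\Sigma_0,\partial\Sigma_0)$ with $c$ pairs, each of the form $(K_i,\partial K_i)$
or $(Q_i,K_i\cup\partial Q_i)$. A pair of the second kind has depth $|Z_i|$, and
each product has at least one such factor. By Lemma~\ref{lem:layers}, these products
have depth at least $|Z|-c$ as well. This proves the first assertion.

Now we consider $S$. Let $S_y$ be the rounded shade of the curtain model $G^y$, with
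the constants $V_z\coloneqq V_z|_B$, and put
\[
S^*\coloneqq(S_y\cap I')\times B'^0\subset M'\cap B'.
\]
Then $Y\coloneqq S\cap B=S^*\cap B$. By Lemma~\ref{lem:rounding},
Proposition~\ref{prop:curtain}(i), and \eqref{eq:slice},
\[
\dep(S^*,S^*\setminus Y)\geq(|Z|-c-1)+(d-|Z|)=r.
\]
Let $\pi\colon B'\to B$ be the nearest point retraction in the product coordinates.
Since $S_y$ is cylindrical, $S^*=\pi^{-1}(Y)$. For a continuous function
$\tau\colon Y\to(0,1]$, the map
\[
x\longmapsto\pi(x)+\tau(\pi(x))\,(x-\pi(x))
\]
is a homeomorphism of $S^*$ onto an open neighborhood $O$ of $Y$ in $M'$, which
fixes $Y$. As $S$ is open in $M'$, we may choose $\tau$ so that $O\subset S$. Thus
$S=(S\setminus B)\cup O$, and $\dep(O,O\setminus B)\geq r$. This proves the second
assertion.
\end{proof}

\subsection{Collapsing the curtain}
Let $\chi_0\colon\R\to\R$ be a continuous nondecreasing function which collapses
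$[j-\frac15,j+\frac15]$ to $j$ for each special $j$, is injective elsewhere, and is
the identity outside the intervals $(j-\frac13,j+\frac13)$. For each $a$ in turn,
move every point along $\xi_a$ for the time $\chi_0(\ell_a)-\ell_a$. This defines a
map $\chi$, on a neighborhood of $\{-1\leq F\leq2\}$, which is homotopic in $W$ to
the inclusion and satisfies
\[
\bar\ell_a\circ\chi=\chi_0\circ\bar\ell_a .
\]
The preimage of the box with intervals $J_a$ is the box with intervals
$\chi_0^{-1}(J_a)$. In particular $\chi^{-1}(\cB)=\cB$, and $V_w\circ\chi=V_w$.

\begin{proposition}\label{prop:collapse}
$\chi$ restricts to an $r$-connected map $S\setminus\cB\to P\setminus\cB$.
\end{proposition}

\begin{proof}
For a point $y$ and a small $\gamma>0$, let $U=U(y,\gamma)$ be the open box about $y$
with
\[
J_a\coloneqq\begin{cases}
(\ell_a(y)-\gamma,\ell_a(y)+\gamma)&\text{if }|\ell_a(y)|<L,\\
\{s:\pm s>L-\gamma\}&\text{if }\pm\ell_a(y)\geq L.
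\end{cases}
\]
Then $\chi^{-1}(U)$ is a box on which $G$ reduces to the model $G^y$ of
\eqref{eq:models}, because its intervals avoid $[j-\frac15,j+\frac15]$ for all
special $j\neq\ell_a(y)$. So $M'\cap\chi^{-1}(U)$ is empty unless
$y\in\Gamma\cup K$. If $y\in\Gamma\setminus K$ and $S$ meets $\chi^{-1}(U)$, then
some wall of $\Phi_0$ has $V_z>0$, which means that $y\in X$. Hence
$\chi(S)\subset P$.

Now let $y\in P\setminus\cB$. For small $\gamma$, the box $U$ is disjoint from $\cB$.
By \eqref{eq:product} with $Z=Z(y)$, the set $P\cap U$ is the product of a cone with
a convex set, and so is contractible. These sets form a basis-like cover of
$P\setminus\cB$. By Lemma~\ref{lem:mccord}, it remains to show that
$S\cap\chi^{-1}(U)$ is $(r-1)$-connected.

By \eqref{eq:product}, $\chi^{-1}(U)\cong I\times U'$, where $I\subset\R^Z$ is a
product of open intervals containing $Q$, and $U'$ is an open convex set. The
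hypersurface $M'$ and the weights depend only on the first factor, while the
functions $V_z$ depend only on the second. So $S\cap\chi^{-1}(U)$ is an open subset
of $(\{\tilde G^y=0\}\cap I)\times U'$, and its fiber over each point of $U'$ is a
rounded shade of $G^y$ with constant $V_z$. By Lemma~\ref{lem:rounding}, this fiber
is weakly equivalent to the corresponding polyhedral shade.

If $y\in X\setminus K$, the polyhedral shade is a nonempty cone. If $y\in K$, then
$y$ is regular. So there is a color $i\geq1$ with $Z_i=\{a\}$ such that
$V_{(a,\ell_a(y))}$ does not vanish on $\chi^{-1}(U)$, provided that $\gamma$ is
small. Then exactly one of the two walls of $\Phi_i$ has $V_z>0$, and the polyhedral
shade is $(c-2)$-connected by Proposition~\ref{prop:curtain}(ii). Since
$c-2\geq r-1$, all fibers are $(r-1)$-connected in either case. So
Lemma~\ref{lem:micro} shows that $S\cap\chi^{-1}(U)$ is $(r-1)$-connected.
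\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $f_1$ be the immersion constructed in Section~\ref{sec:construction}, and $S$ be
any of its shades. By Propositions~\ref{prop:collapse}, \ref{prop:blocks},
and~\ref{prop:core}, each of the maps
\[
S\setminus\cB\xrightarrow{\ \chi\ }P\setminus\cB\longrightarrow P\longrightarrow W
\]
is $r$-connected. Their composition is homotopic to the inclusion
$S\setminus\cB\to W$, which factors through $S$. By Proposition~\ref{prop:blocks},
the inclusion $S\setminus\cB\to S$ is surjective on $\pi_i$ for $i<r$. It follows
that $S\to W$ is bijective on $\pi_i$ for $i<r$, and surjective on $\pi_r$. Finally,
$M'\to W$ is a homotopy equivalence by Lemma~\ref{lem:isotopy}. So $S\to M'$ is
$r$-connected.\qed

\subsection{Proof of Corollary~\ref{cor:classification}}
By Hirsch's theorem \cite{hirsch}, the oriented manifold $M$ immerses in $\R^{n+1}$
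if and only if it is stably parallelizable. If all shades of an immersion are
$k$-connected, then $M$ is $\min\{k,n-1\}$-connected by \cite[Lem.~2.6]{ghomi2026}.
So the conditions are necessary. Conversely, let $M$ be $k$-connected, and apply
Theorem~\ref{thm:main} to any immersion or embedding of $M$. Since $n\geq2k+3$, we
have $k<\lfloor(n-1)/2\rfloor$. So $\pi_i(S_u)\cong\pi_i(M)$ is trivial for all
$i\leq k$ and all $u$.\qed

\section{A Convexity Characterization}\label{sec:convex}

Here we prove Theorem~\ref{thm:rigid}. Put
$m\coloneqq\lfloor(n-1)/2\rfloor+1=\lceil n/2\rceil$, so that $n-m\leq m\leq n-1$.
Throughout the section we assume that $H_i(M,S_u)=0$ for all $u$ and all $i\leq m$.
Coefficients are in $\F$, and $H^*_c$ denotes sheaf cohomology with compact supports.
We use Poincar\'e--Lefschetz duality and the Leray spectral sequence with compact
supports \cite{bredon}.

For an open cap $D\subset\Sph^n$ of radius at most $\pi/2$, put
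\[
E_D\coloneqq\{(p,v)\in M\times D:\sigma_v(p)>0\},\qquad
S_D\coloneqq\bigcup_{v\in D}S_v.
\]
As in \cite{ghomi2026}, the projection $E_D\to S_D$ has convex fibers. So it is a
homotopy equivalence by Lemma~\ref{lem:micro}.

\begin{lemma}\label{lem:vanishing}
$H_q(S_u)=0$ for all $u$ and all $q\geq m$.
\end{lemma}

\begin{proof}
Let $T\coloneqq(M\times D)\setminus E_D$. The fibers of $T\to D$ satisfy
\[
H_c^q(M\setminus S_v)\cong H_{n-q}(M,S_v)=0\quad\text{for }q\geq n-m.
\]
Since $\dim D=n$, the Leray spectral sequence yields $H_c^j(T)=0$ for $j\geq2n-m$.
By duality in $M\times D$, we obtain
\[
H_i(M,S_D)\cong H_i(M\times D,E_D)=0\quad\text{for }i\leq m.
\]
Now let $D$ have center $-u$ and radius $\arcsin\kappa$, where $0<\kappa<1$. Then
$M\setminus S_D=\{\sigma_u\geq\kappa\}$. By duality in $M$, this compact set has no
cohomology in degrees $q\geq n-m$. The inclusion $\{\sigma_u>\kappa\}\to S_u$ factors
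through it. So this inclusion induces zero on cohomology, and hence on homology, in
those degrees. Letting $\kappa\to0$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}
Let $-u$ be a regular value of $\nu$, and $D$ be the open hemisphere centered at $u$.
Then $S_D=M\setminus\nu^{-1}(-u)$. Let $\pi\colon E_D\to D$ be the projection. The
sheaf $R^{n-q}\pi_!\F$ has stalks $H_c^{n-q}(S_v)\cong H_q(S_v)$. The open inclusion
$E_D\subset M\times D$ maps it to the constant sheaf with stalk $H_q(M)$. This map is
an isomorphism for $q<m$ by hypothesis, and the sheaf vanishes for $q\geq m$ by
Lemma~\ref{lem:vanishing}. So all these sheaves are constant. As $D\cong\R^n$, the
Leray spectral sequence gives
\[
H_q(S_D)\cong H_c^{2n-q}(E_D)\cong H_c^n(D;R^{n-q}\pi_!\F)=0
\quad\text{for }q\geq m.
\]
In particular $H_n(S_D)=H_{n-1}(S_D)=0$. Hence $H_n(M,S_D)\cong H_n(M)\cong\F$. By
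excision, the dimension of $H_n(M,S_D)$ is the number of points of $\nu^{-1}(-u)$. So
every regular value of $\nu$ has exactly one preimage. By the Chern--Lashof theorem
\cite{chern-lashof}, in the form \cite[Lem.~2.1]{ghomi2026}, this implies that $f$ is
a convex embedding.\qed

\begin{note}\label{note:borderline}
Under the hypotheses of \cite[Thm.~1.1]{ghomi2026}, the shades are $k$-connected with
$k+1\geq\lceil n/2\rceil$, and $M$ is a homology sphere \cite[Lem.~2.6]{ghomi2026}.
So Theorem~\ref{thm:rigid} applies in that case. Between that result and
Corollary~\ref{cor:classification} lies the case $n=2k+2$ with
$H_{k+1}(M;\Z)\neq0$, which we do not address. There Theorem~\ref{thm:main} yields
only $(k-1)$-connected shades, while Theorem~\ref{thm:rigid} shows that the shades of
an immersion can never all carry the whole group $H_{k+1}(M;\Z)$ and be $k$-connected.
\end{note}

\end{document}
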